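\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\e{{\rm e}}
\def\tr{{\rm tr}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The cubic Szeg\H{o} flow beyond finite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 37K10, 47B35, 30H10}
\keywords{Cubic Szeg\H{o} equation, Lax pairs, Hankel operators,
Hardy spaces, low regularity}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Le flot de l'\'equation de Szeg\H{o} cubique sur le cercle se prolonge
en un flot global continu sur $\Pi(L^p)$ pour tout $1\le p<\infty$, et
la norme y est conserv\'ee \`a une constante multiplicative pr\`es. Le
seuil $p=1$ est optimal. La preuve repose sur un analogue $L^p$ du
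th\'eor\`eme de Nehari.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
The flow of the cubic Szeg\H{o} equation
$i\partial_tu=\Pi(|u|^2u)$ on the circle is known to extend
continuously to the Hardy space $L^2_+$, and not to any Sobolev space
of negative order. We prove that it extends to a global continuous flow
on $\Pi(L^p)$ for every $1\le p<\infty$, and that the norm of this
space is conserved up to a multiplicative constant for all time. The
threshold $p=1$ is sharp. For $p<2$ the solutions may have infinite
mass. We describe them by an explicit formula and, if $p>1$, by a
renormalized equation. The proof rests on an $L^p$ counterpart of
Nehari's theorem, which reads the norm of a symbol on a spectral measure
of its Hankel operator.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
G\'erard and Grellier \cite{GG1} introduced the cubic Szeg\H{o} equation
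\begin{equation}\label{S}
i\partial_tu=\Pi(|u|^2u)
\end{equation}
as a model for nonlinear Schr\"odinger equations in geometries without
dispersion. Here $\Pi$ removes the negative Fourier modes of a
distribution on the unit circle $\S^1$. They constructed a global flow
$Z(t)$ on $H^s_+=\Pi(H^s)$ for $s\ge\frac12$, and found a Lax pair
involving Hankel operators. This structure later led to action--angle
variables \cite{GG2}, to an explicit formula \cite{GG3}, and to generic
growth of high Sobolev norms \cite{GG4}.

They also noticed that every inner function, however rough, generates a
stationary wave. They therefore asked for a flow on a larger phase
space, and proposed $BMO_+$ \cite[Section 9.1]{GG1}. G\'erard and Koch
\cite{GK} obtained the flow on $BMO_+$. G\'erard and Pushnitski
\cite{GP} then extended it continuously to $L^2_+=\Pi(L^2)$; see
\cite{CT} for a later account of the Cauchy theory. No continuous
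extension exists on a Sobolev space of negative order (we recall why in
section \ref{sharp}). Moreover, the explicit formula treats the datum as
a vector of $L^2_+$, and the Lax operators differ by a rank one operator
whose trace is the mass $\|u\|_{L^2}^2$. This makes finite mass look like
the natural limit of the theory.

The purpose of this paper is to show that the flow exists well beyond
this limit, and to find the Lebesgue exponent at which it stops.

\subsection{The phase spaces}
Integrals over $\S^1$ refer to the normalized Lebesgue measure. We write
$(f|g)=\int f\overline g$ and $\|\cdot\|_p$ for the $L^p$ norm. A
subscript $+$ means that the negative Fourier coefficients vanish, and
such distributions are identified with holomorphic functions in the unit
disc. For $1\le p<\infty$, set
$$
X^p:=\Pi(L^p)\ ,\qquad
\|u\|_{X^p}:=\inf\{\|f\|_p\ :\ \Pi f=u\}\ .
$$
These are Banach spaces, in which $C^\infty_+$ is dense, and
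$X^p\subset X^1$. If $p>1$, the theorem of M.~Riesz shows that $X^p$ is
the Hardy space $L^p_+$, with an equivalent norm. The space $X^1$
consists of the Cauchy transforms of integrable functions, and is
strictly larger than $L^1_+$. The other end of the scale is
$\Pi(L^\infty)=BMO_+$.

\subsection{The Hankel formalism}
Let $u\in C^\infty_+$, and let $S$ be the multiplication by $z$ on
$L^2_+$. The Hankel operator and the shifted Hankel operator of $u$ are
the antilinear operators
$$
H_uh=\Pi(u\overline h)\ ,\qquad K_u=S^*H_u=H_uS\ .
$$
Their squares are linear, selfadjoint and nonnegative. We put
$|H_u|=(H_u^2)^{1/2}$, and define a probability measure $\mu_u$ on
$[0,\infty)$ by
$$
\int g(s)\,d\mu_u(s)=(g(|H_u|)1|1)\ .
$$
Its even moments are the conservation laws $J_{2n}$ of \cite{GG1}, so
$\mu_u$ is invariant under the flow. Finally, for $A>0$, we set
\begin{equation}\label{wv}
R_A=(I+A^{-2}H_u^2)^{-1}\ ,\qquad w_A=R_A1\ ,\qquad v_A=R_Au\ .
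\end{equation}
We shall see that $|w_A|\le1$ and $|v_A|\le A$. The function $v_A$ plays
the role of a truncation of $u$ at height $A$, adapted to the dynamics.

\subsection{Main results}

\begin{theorem}\label{flow}
Let $1\le p<\infty$. The map $(t,u_0)\mapsto Z(t)u_0$, defined on
$\R\times C^\infty_+$, has a unique continuous extension
$\R\times X^p\to X^p$. This extension is a one parameter group, and there
is a constant $C_p$ such that
$$
C_p^{-1}\|u_0\|_{X^p}\le\|Z(t)u_0\|_{X^p}\le C_p\|u_0\|_{X^p}\ ,
\qquad t\in\R\ ,\ u_0\in X^p\ .
$$
If $0<p<1$ and $t\ne0$, then $Z(t)$ has no continuous extension to the
Hardy space of exponent $p$, even as a map with values in the space of
holomorphic functions in the disc.
\end{theorem}

The case $p=2$ is the theorem of \cite{GP}, which is not used in our
proof. The uniform bound follows from conservation of mass if $p=2$, and
of energy if $p=4$. To our knowledge it is new for the other exponents,
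even for smooth solutions. Thus the transfer to high frequencies found in
\cite{GG4} changes no $L^p$ norm with $1<p<\infty$ by more than a fixed
factor. This bound comes from the following property of Hankel operators.

\begin{theorem}\label{norm}
For $1\le p<\infty$, there is a constant $C_p$ such that
$$
C_p^{-1}\|u\|_{X^p}^p\le(|H_u|^p1|1)\le C_p\|u\|_{X^p}^p\ ,
\qquad u\in C^\infty_+\ .
$$
\end{theorem}

Nehari's theorem \cite{Ne} identifies $\|H_u\|$ with the norm of $u$ in
$\Pi(L^\infty)$, and may be viewed as the case $p=\infty$. Peller's
theorem \cite{P} on Schatten norms concerns another family of
conservation laws, which control Besov norms of positive order.

If $p\ge3$, the solutions given by Theorem \ref{flow} satisfy (\ref{S})
in the sense of distributions. For smaller $p$ the nonlinearity need not
be integrable, and for $p<2$ neither need $|u|^2$. The next result
describes the solutions in this range.

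\begin{theorem}\label{equation}
For every $A>0$, the maps $u\mapsto w_A$ and $u\mapsto v_A$ extend
continuously from $X^1$ to $L^2_+$, with $|w_A|\le1$ and $|v_A|\le A$.
Let $u_0\in X^1$ and $u(t)=Z(t)u_0$.
\begin{enumerate}
\item If $u_0\in L^p_+$ for some $p>1$, the functions $w=w_A$, $v=v_A$
associated with $u(t)$ satisfy, in the sense of distributions,
\begin{equation}\label{ren}
i\partial_t(v\overline w)
=\overline u\,v^2+A^2\,\overline w\,(u\overline w-v)\ .
\end{equation}
\item There exist nonnegative selfadjoint operators $L,\tilde L$ on
$L^2_+$ such that $H_{u_n}^2\to L$ and $K_{u_n}^2\to\tilde L$ in the
strong resolvent sense, whenever $u_n\in C^\infty_+$ tends to $u_0$ in
$X^1$. For $|z|<1$,
$$
u(t,z)=\lim_{A\to\infty}
\Big(\big(I-z\,\e^{-itL}\e^{it\tilde L}S^*\big)^{-1}
\e^{-itL}v_A(u_0)\,\Big|\,1\Big)\ .
$$
\end{enumerate}
\end{theorem}

Each term of (\ref{ren}) contains at most one unbounded factor. For
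smooth functions, letting $A\to\infty$ in (\ref{ren}) gives back
(\ref{S}).

The idea of combining the explicit formula of \cite{GG3} with strong
resolvent convergence is taken from \cite{GP}. The main difficulty is to
obtain strong convergence of the solutions. When the mass is finite,
$\e^{-itH_u^2}\e^{itK_u^2}$ is a trace class perturbation of the
identity, with a bound given by the mass. No such bound is available
here. We show instead that a spectral cutoff of $H_u^2$ at a large level
almost commutes with the shift, in trace norm, uniformly on bounded
subsets of $X^1$. This decouples the large singular values from the
others. A product of two cutoffs then almost intertwines the explicit
formulae of two solutions, which yields an $L^1$ estimate of the
difference of their truncations. Section \ref{resolvent} contains the
algebraic preliminaries. Theorem \ref{norm} is proved in section
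\ref{Lp}, Theorem \ref{flow} in sections \ref{Cauchy} and \ref{sharp},
and Theorem \ref{equation} in section \ref{rough}.

Two questions are not settled here. The first is whether (\ref{ren}),
imposed for all $A$, determines the solution uniquely. The second, and by
far the more important, is the problem that motivated \cite{GG1}: the
global existence of smooth solutions to the cubic Schr\"odinger equation
for the Grushin operator. Our method depends on the Lax pair and does not
apply to it.

\section{The Lax pair and the resolvent of $H_u^2$}\label{resolvent}

In this section all symbols belong to $C^\infty_+$. We write $H=H_u$,
$K=K_u$, and $Th=\Pi(|u|^2h)$. The following identities are immediate
from the definitions:
\begin{gather}
(Hh_1|h_2)=(Hh_2|h_1)\ ,\qquad H1=u\ ,\qquad T1=H^21\ ,
\qquad S^*TS=T\ ,\notag\\
K^2=S^*H^2S=H^2-(\,\cdot\,|u)u\ ,\label{K2}\\
H(ab)=\Pi(\overline a\,Hb)\ ,\qquad a,b\in L^\infty_+\ .\label{prod}
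\end{gather}
The operator $H$ commutes with real functions of $H^2$. If $f\in L^1$
and $\Pi f=u$, then $Hh=\Pi(f\overline h)$ for every $h\in L^\infty_+$.
The trace norm is denoted by $\|\cdot\|_{\tr}$.

\subsection{The evolution}
By \cite[Theorems 2.1 and 3.1]{GG1}, data in $C^\infty_+$ generate global
smooth solutions, and along them
\begin{equation}\label{Lax}
\frac{d}{dt}H^2=-i[T,H^2]\ .
\end{equation}
The next lemma is the operator form of the explicit formula of
\cite{GG3}. We include its short proof.

\begin{lemma}\label{W}
Let $u(t)=Z(t)u_0$, $H_0=H_{u_0}$, $K_0=K_{u_0}$, and
$\Sigma=\e^{-itH_0^2}\e^{itK_0^2}S^*$. There is a unitary operator $W$ on
$L^2_+$ such that
$$
W1=1\ ,\quad W^*H_{u(t)}^2W=H_0^2\ ,\quad
W^*u(t)=\e^{-itH_0^2}u_0\ ,\quad W^*S^*W=\Sigma\ .
$$
In particular $\mu_{u(t)}=\mu_{u_0}$, and
\begin{equation}\label{wvt}
w_A(u(t))=Ww_A(u_0)\ ,\qquad v_A(u(t))=W\e^{-itH_0^2}v_A(u_0)\ .
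\end{equation}
\end{lemma}

\begin{proof}
Let $U$ solve $\dot U=-iTU$, $U(0)=I$, where $T$, $H$, $K$ refer to
$u(t)$. From (\ref{S}), (\ref{Lax}) and (\ref{K2}),
$$
U^*u(t)=u_0\ ,\qquad U^*H^2U=H_0^2\ ,\qquad U^*K^2U=K_0^2\ .
$$
Since $T1=H^21$, we have $\frac d{dt}U^*1=iH_0^2U^*1$, so
$U^*1=\e^{itH_0^2}1$. Next, $I-SS^*=(\,\cdot\,|1)1$ gives
$$
TS^*-S^*T=-(\,\cdot\,|1)S^*T1=-(\,\cdot\,|1)S^*H^21=K^2S^*-S^*H^2\ .
$$
Hence $Y=U^*S^*U$ solves $\dot Y=i(K_0^2Y-YH_0^2)$, that is,
$Y=\e^{itK_0^2}S^*\e^{-itH_0^2}$. It remains to set $W=U\e^{itH_0^2}$.
\end{proof}

\subsection{Two bounded functions}
Fix $A>0$ and drop it from the notation (\ref{wv}). Note that $v=Hw$ and
$w+A^{-2}Hv=1$. We also set
$$
\tilde R=(I+A^{-2}K^2)^{-1}\ ,\qquad
J=(w|1)=\int\frac{A^2}{A^2+s^2}\,d\mu_u(s)\in(0,1]\ .
$$
The first identity below is a variant of the equality of moduli in a
Schmidt pair \cite{AAK}. The formulae (\ref{GS}) are of
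Gohberg--Semencul type \cite{GS}.

\begin{lemma}\label{sphere}
On $\S^1$ we have
\begin{equation}\label{unit}
|w|^2+A^{-2}|v|^2=J\ .
\end{equation}
If $w',v'$ are associated with another symbol $u'$, then
\begin{equation}\label{stab}
\|w-w'\|_2^2+A^{-2}\|v-v'\|_2^2\le2A^{-1}\|u-u'\|_{X^1}\ .
\end{equation}
Furthermore,
\begin{equation}\label{GS}
\tilde R=R+\frac{(\,\cdot\,|v)v}{A^2J}\ ,\qquad
S\tilde RS^*=R-\frac{(\,\cdot\,|w)w}{J}\ ,
\end{equation}
and
\begin{equation}\label{small}
\|\tilde R-R\|_{\tr}\le1-J\ ,\qquad
\|\tilde RS^*-S^*R\|_{\tr}\le\sqrt{1-J}\ .
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge0$,
$$
(Hv|z^kw)=(H(z^kw)|v)=(S^{*k}v|v)=(v|z^kv)\ .
$$
Pairing $w+A^{-2}Hv=1$ with $z^kw$, we find that the $k$th Fourier
coefficient of the real function $|w|^2+A^{-2}|v|^2$ is $J$ if $k=0$,
and vanishes if $k>0$. This is (\ref{unit}).

Pairing the same equation with $w'$ gives
$$
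J'=(w|w')+A^{-2}(Hw'|v)
=(w|w')+A^{-2}(v'|v)+A^{-2}\int(u-u')\overline{w'v}\ .
$$
The function $w'v$ belongs to $L^\infty_+$ and is bounded by $A$, so the
last term is at most $A^{-1}\|u-u'\|_{X^1}$ in modulus. Take real parts,
add the identity obtained by exchanging $u$ and $u'$, and use
(\ref{unit}). We obtain (\ref{stab}).

The first formula in (\ref{GS}) is the inversion of the rank one
perturbation (\ref{K2}), since $A^{-2}(Ru|u)=1-J$. For the second one,
let $x\in L^2_+$. The function $Rx-J^{-1}(x|w)w$ is orthogonal to $1$,
hence equals $Sy$ for some $y\in L^2_+$. Applying $S^*(I+A^{-2}H^2)$, we
get $(I+A^{-2}K^2)y=S^*x$, as claimed.

Finally, $\|w\|_2^2+A^{-2}\|v\|_2^2=J$ and $\|w\|_2^2=J^2+\|S^*w\|_2^2$.
Thus $\|w\|_2^2\le J$, and both $A^{-2}\|v\|_2^2$ and $\|S^*w\|_2^2$ are
at most $J-J^2$. Since
$\tilde RS^*-S^*R=-J^{-1}(\,\cdot\,|w)S^*w$, this proves (\ref{small}).
\end{proof}

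\section{A conservation law for each $L^p$ norm}\label{Lp}

This section proves Theorem \ref{norm}. We establish both inequalities in
a form which also controls the contribution of the large singular values.

\subsection{From the symbol to the spectral measure}
We truncate the symbol by means of an outer function. This is a classical
device in the interpolation of Hardy spaces; see \cite{Ki}.

\begin{proposition}\label{tail}
Let $N\ge1$ be an integer and $\omega(y)=\min(y,1)^{2N}+\log^+y$. If
$u\in C^\infty_+$, $f\in L^1$ and $\Pi f=u$, then
$$
\mu_u\big((A,\infty)\big)\le C_N\int\omega\big(|f|/A\big)\ ,
\qquad A>0\ .
$$
\end{proposition}

\begin{proof}
By homogeneity we may assume $A=1$. Put $I_f=\int\omega(|f|)$. Let $\phi$
be the outer function with $|\phi|=1/\max(1,|f|)$ and $\phi(0)>0$. Then
$|\phi|\le1$ and $\phi(0)=\exp(-\int\log^+|f|)$, so
$\|1-\phi\|_2^2\le2-2\phi(0)\le2I_f$. Consequently,
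\begin{equation}\label{phi}
\|1-\phi\|_r\le2I_f^{1/r}\ ,\qquad2\le r<\infty\ .
\end{equation}
The function $g=f\overline\phi$ satisfies $|g|=\min(|f|,1)$, hence
$\|g\|_{2N}\le I_f^{1/(2N)}$. Moreover $H(\phi y)=\Pi(g\overline y)$ for
$y\in L^\infty_+$, and by continuity for all $y\in L^2_+$. Define
$$
y_0=1\ ,\qquad y_{j+1}=H(\phi y_j)=\Pi(g\overline{y_j})\ .
$$
H\"older's inequality and the theorem of M.~Riesz give, by induction,
\begin{equation}\label{yj}
\|y_j\|_{2N/j}\le C_NI_f^{j/(2N)}\ ,\qquad1\le j\le N\ .
\end{equation}
Let $P={\bf 1}_{(1,\infty)}(|H|)$. As $\|Px\|_2\le\|PHx\|_2$ for every
$x$, we have
$$
\|Py_j\|_2\le\|(1-\phi)y_j\|_2+\|Py_{j+1}\|_2\ .
$$
Therefore
$$
\|P1\|_2\le\sum_{j=0}^{N-1}\|(1-\phi)y_j\|_2+\|y_N\|_2\ .
$$
By (\ref{yj}) and (\ref{phi}) with $r=2N/(N-j)$, each term on the right
is at most $C_NI_f^{1/2}$.
\end{proof}

\begin{corollary}\label{UI}
Let $1\le p<\infty$. Then $\int s^p\,d\mu_u\le C_p\|u\|_{X^p}^p$ for all
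$u\in C^\infty_+$. If a sequence $u_n\in C^\infty_+$ converges in $X^p$,
then
$$
\lim_{B\to\infty}\ \sup_n\int_{s>B}s^p\,d\mu_{u_n}(s)=0\ .
$$
\end{corollary}

\begin{proof}
Choose $N>p/2$. The function
$\Theta(y)=\int_{y/2}^\infty a^{p-1}\omega(1/a)\,da$ is bounded on
$[0,\infty)$ and tends to $0$ at infinity. By Proposition \ref{tail},
for $B\ge0$,
$$
\int_{s>B}s^p\,d\mu_u
\le C\int_{B/2}^\infty A^{p-1}\mu_u\big((A,\infty)\big)\,dA
\le C\int|f|^p\,\Theta\big(B/|f|\big)\ .
$$
The first claim is the case $B=0$. For the second one, write
$u_n=\Pi f_n$ with $(f_n)$ convergent in $L^p$, which is possible by the
definition of the quotient norm. The functions $|f_n|^p$ are then
uniformly integrable.
\end{proof}

\subsection{From the spectral measure to the symbol}
We now rebuild $u$ from the bounded functions $w_A$ and $v_A$. If
$1\le p<2$, set
\begin{equation}\label{Phi1}
\Phi_A=\overline{w_A}\,v_A\ .
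\end{equation}
If $p\ge2$, fix an integer $N\ge p/4$, and define real numbers $c_j$ by
$$
g(\lambda):=1-\prod_{j=1}^N\frac{j\lambda}{1+j\lambda}
=\sum_{j=1}^N\frac{c_j}{1+j\lambda}\ .
$$
In this case we set
\begin{equation}\label{Phi2}
\Phi_A=g(H^2/A^2)u=\sum_{j=1}^Nc_j\,v_{A/\sqrt j}\ .
\end{equation}
In both cases $\|\Phi_A\|_\infty\le C_pA$, by (\ref{unit}).

\begin{proposition}\label{rebuild}
Let $1\le p<\infty$. There exist $C_p,\varepsilon>0$ such that, for all
$u\in C^\infty_+$ and $B>0$,
$$
\|u-\Pi\Phi_B\|_{X^p}^p\le
C_p\int s^p\min(1,s/B)^\varepsilon\,d\mu_u(s)\ .
$$
\end{proposition}

\begin{proof}
If $p=2$, the left side equals $\int s^2(1-g(s^2/B^2))^2\,d\mu_u$, and
the claim is clear. In the other cases, let $A$ run over
$\{B,2B,4B,\dots\}$. We are going to write
\begin{equation}\label{fA}
\Pi\Phi_{2A}-\Pi\Phi_A=\Pi f_A\ ,\quad|f_A|\le CA\ ,\quad
\|f_A\|_q^q\le CA^q\int m\Big(\frac sA\Big)\,d\mu_u\ ,
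\end{equation}
where $m(y)=\min(y^\nu,y^{-2})$ for some $\nu>p$. Here $q=1$ if $p<2$,
and $q=2$ if $p>2$.

Assume $p<2$, and take $\nu=2$. By (\ref{prod}), $\Pi\Phi_A=H(w_A^2)$.
Factoring $w_{2A}^2-w_A^2$ and using (\ref{prod}) again, we get the first
property in (\ref{fA}) with
$$
f_A=\overline{(w_{2A}-w_A)}\,(v_{2A}+v_A)\ .
$$
The second property follows from (\ref{unit}). By the spectral theorem,
$$
\|w_{2A}-w_A\|_2^2+A^{-2}\|v_{2A}+v_A\|_2^2
\le C\int m\Big(\frac sA\Big)\,d\mu_u\ ,
$$
so the third one follows from the Cauchy--Schwarz inequality.

Assume $p>2$, and take $f_A=\Phi_{2A}-\Phi_A$ and $\nu=4N+2$. Since
$|g(\lambda/4)-g(\lambda)|\le C\min(\lambda^N,\lambda^{-1})$, the
spectral theorem again gives (\ref{fA}).

We sum these pieces by means of the pointwise inequality (\ref{dyadic})
of the Appendix:
\begin{align*}
\Big\|\sum_A|f_A|\Big\|_p^p&\le C\sum_AA^{p-q}\|f_A\|_q^q
\le C\int\sum_AA^pm\Big(\frac sA\Big)\,d\mu_u\\
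&\le C\int s^p\min(1,s/B)^{\nu-p}\,d\mu_u\ .
\end{align*}
Finally, $\Pi\Phi_A\to u$ in $L^2$ as $A\to\infty$. In the case
(\ref{Phi1}) this holds because $w_A\to1$ in $L^2$ and $|w_A|\le1$. Hence
$u-\Pi\Phi_B=\Pi\sum_Af_A$, which completes the proof.
\end{proof}

Letting $B\to0$ in Proposition \ref{rebuild}, we obtain
$\|u\|_{X^p}^p\le C_p\int s^p\,d\mu_u$. Together with Corollary \ref{UI},
this proves Theorem \ref{norm}.

\section{The Cauchy problem in $X^p$}\label{Cauchy}

Throughout this section, $(u_n)$ is a sequence in $C^\infty_+$ which
converges in $X^1$, and $(t_n)$ is a convergent sequence of real numbers.
An index $n$ marks the objects associated with $u_n$, and $W_n,\Sigma_n$
are the operators given by Lemma \ref{W} at time $t_n$. By Corollary
\ref{UI},
$$
M:=\sup_n\int s\,d\mu_n(s)<\infty\ .
$$
From the definition of $J$, and from Jensen's inequality for the convex
function $(1+s/A)^{-2}$, we infer
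\begin{equation}\label{Jbounds}
1-J_{n,A}\le\frac M{2A}\ ,\qquad
J_{n,A}\ge\Big(1+\frac MA\Big)^{-2}\ .
\end{equation}

\subsection{Convergence of the resolvents}

\begin{lemma}\label{conv}
For every $A>0$, the sequences $w_{n,A}$ and $v_{n,A}$ converge in $L^2$.
The sequences $R_{n,A}$ and $\tilde R_{n,A}$ converge strongly, and their
difference converges in trace norm.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{stab}). Hence $J_{n,A}$ converges, and
its limit is positive by (\ref{Jbounds}). The first formula in (\ref{GS})
then gives the convergence of $\tilde R_{n,A}-R_{n,A}$ in trace norm. The
second one gives
$$
R\,z^{k+1}=S\tilde R\,z^k+J^{-1}(z^{k+1}|w)w\ .
$$
Starting from $R1=w$, we see by induction that $R_{n,A}z^k$ and
$\tilde R_{n,A}z^k$ converge for every $k$. Since these operators are
contractions, they converge strongly.
\end{proof}

\subsection{Operators which almost commute with the shift}
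The following lemma turns a trace norm estimate into a strong estimate on
functions.

\begin{lemma}\label{almost}
Let $Y$ be a bounded linear operator on $L^2_+$ such that $[S^*,Y]$ is of
trace class. For every $h\in L^\infty_+$,
$$
\|Yh-h\|_1\le\|h\|_\infty\Big(\|Y^*1-1\|_2+\|[S^*,Y]\|_{\tr}\Big)\ .
$$
\end{lemma}

\begin{proof}
Write $[S^*,Y]=\sum_\ell s_\ell(\,\cdot\,|\beta_\ell)\alpha_\ell$, with
unit vectors $\alpha_\ell,\beta_\ell$ and singular values $s_\ell$. Apply
the identity
$$
S^{*k}Y=YS^{*k}+\sum_{j=0}^{k-1}S^{*j}[S^*,Y]S^{*(k-1-j)}
$$
to $h$ and take the scalar product with $1$. The number
$(S^{*k}h|\beta)$ is the $k$th Fourier coefficient of $h\overline\beta$.
We thus obtain the Fourier coefficients of the identity
$$
Yh=\Pi\big(h\,\overline{Y^*1}\big)
+z\sum_\ell s_\ell\,\alpha_\ell\,\Pi\big(h\overline{\beta_\ell}\big)\ .
$$
The first term differs from $h$ by at most $\|h\|_\infty\|Y^*1-1\|_2$ in
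$L^2$. By the Cauchy--Schwarz inequality, the $\ell$th term of the series
has $L^1$ norm at most $s_\ell\|h\|_\infty$.
\end{proof}

\subsection{Convergence of the truncated solutions}
The main step is the following.

\begin{proposition}\label{main}
For every $B>0$, the sequences $w_B(Z(t_n)u_n)$ and $v_B(Z(t_n)u_n)$
converge in $L^q$ for every $q<\infty$.
\end{proposition}

\begin{proof}
By (\ref{wvt}), either sequence has the form
$$
h_n=W_nx_n\ ,\qquad\text{with}\quad x_n=w_{n,B}\quad\text{or}\quad
x_n=\e^{-it_nH_n^2}v_{n,B}\ .
$$
By (\ref{unit}), $|h_n|\le\max(1,B)$. It is therefore enough to show that
$(h_n)$ is a Cauchy sequence in $L^1$.

\smallskip\noindent
{\sl Step 1: spectral cutoffs.} Fix real functions
$\chi,\psi\in C_c^\infty(\R)$, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$,
$\chi=0$ on $[2,\infty)$, and $\psi(\lambda)=\lambda$ on $[0,2]$. Let $A$
be a large parameter. In the rest of the proof, the constants $C$ do not
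depend on $A$, $n$, $m$. Set
$$
\chi_n=\chi(H_n^2/A^2)\ ,\qquad
E_n=\exp\big(-it_nA^2\psi(H_n^2/A^2)\big)\ ,
$$
and define $\tilde\chi_n,\tilde E_n$ in the same way with $K_n$ in place
of $H_n$. Then
\begin{equation}\label{support}
\chi_n\,\e^{-it_nH_n^2}=\chi_nE_n\ ,\qquad
\tilde\chi_n\,\e^{it_nK_n^2}=\tilde\chi_n\tilde E_n^*\ .
\end{equation}
We have $\chi_n=G(R_{n,A})$ and $\tilde\chi_n=G(\tilde R_{n,A})$, where
$G\in C_c^\infty(\R)$ is a fixed function such that $G(r)=\chi(1/r-1)$
on $(0,1]$. Write $Y_1\approx Y_2$ to mean
$\|Y_1-Y_2\|_{\tr}\le CA^{-1/2}$. Formula (\ref{duhamel}) of the
Appendix, together with (\ref{small}) and (\ref{Jbounds}), gives
\begin{equation}\label{approx}
\tilde\chi_n\approx\chi_n\ ,\qquad
\tilde\chi_nS^*\approx S^*\chi_n\ .
\end{equation}

\smallskip\noindent
{\sl Step 2: removing the large singular values.} Put
$\Sigma_n^A=E_n\tilde E_n^*S^*$. By (\ref{support}) and (\ref{approx}),
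\begin{align*}
\Sigma_n\chi_n
&\approx\e^{-it_nH_n^2}\e^{it_nK_n^2}\tilde\chi_nS^*
=\e^{-it_nH_n^2}\tilde\chi_n\tilde E_n^*S^*\\
&\approx\e^{-it_nH_n^2}\chi_n\tilde E_n^*S^*=\chi_n\Sigma_n^A\ ,\\
\chi_n\Sigma_n
&=E_n\chi_n\e^{it_nK_n^2}S^*
\approx E_n\tilde\chi_n\tilde E_n^*S^*
\approx\Sigma_n^A\chi_n\ .
\end{align*}
Consequently, with $\Omega=\chi_m\chi_n$,
\begin{equation}\label{inter}
\Sigma_m\Omega-\Omega\Sigma_n\approx
\chi_m\big(\Sigma_m^A-\Sigma_n^A\big)\chi_n\ .
\end{equation}

\smallskip\noindent
{\sl Step 3: the limit $n,m\to\infty$ for fixed $A$.} We can write
$E_n^*=G_n(R_{n,A})$ and $\tilde E_n^*=G_n(\tilde R_{n,A})$, where the
sequence $(G_n)$ converges in $C_c^\infty(\R)$. Indeed, the function
$\exp(it_nA^2\psi(1/r-1))$ equals $1$ near $r=0$. By Lemma \ref{conv},
$\chi_n$ and $E_n$ converge strongly. Now apply (\ref{duhamel}) to
$\tilde E_n^*-E_n^*$. In the integrand, the middle factor converges in
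trace norm, while the unitary factors and their adjoints converge
strongly. By dominated convergence, $\tilde E_n^*-E_n^*$ converges in
trace norm. So does
$$
\Sigma_n^A-S^*=E_n(\tilde E_n^*-E_n^*)S^*\ .
$$
Therefore (\ref{inter}) implies
\begin{equation}\label{e1}
\limsup_{n,m\to\infty}\|\Sigma_m\Omega-\Omega\Sigma_n\|_{\tr}
\le CA^{-1/2}\ .
\end{equation}
Next, $\mu_n((A,\infty))\le M/A$, and the spectral theorem gives
$$
\|(I-\chi_n)1\|_2+\|(I-\chi_n^2)x_n\|_2\le CA^{-1/2}\ .
$$
The sequence $\chi_nx_n$ equals $\chi_nw_{n,B}$ or $\chi_nE_nv_{n,B}$,
so it converges in $L^2$. Since
$\Omega x_n-x_m=\chi_m(\chi_nx_n-\chi_mx_m)-(I-\chi_m^2)x_m$, we obtain
\begin{equation}\label{e2}
\limsup_{n,m\to\infty}\big(\|\Omega^*1-1\|_2+\|\Omega x_n-x_m\|_2\big)
\le CA^{-1/2}\ .
\end{equation}

\smallskip\noindent
{\sl Step 4: conclusion.} Let $Y=W_m\Omega W_n^*$. By Lemma \ref{W},
\begin{gather*}
[S^*,Y]=W_m(\Sigma_m\Omega-\Omega\Sigma_n)W_n^*\ ,\qquad
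Y^*1-1=W_n(\Omega^*1-1)\ ,\\
Yh_n-h_m=W_m(\Omega x_n-x_m)\ .
\end{gather*}
Apply Lemma \ref{almost} with $h=h_n$. In view of (\ref{e1}) and
(\ref{e2}),
$$
\limsup_{n,m\to\infty}\|h_n-h_m\|_1\le CA^{-1/2}\ .
$$
Since $A$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The flow on $X^p$}
We now prove the positive part of Theorem \ref{flow}. Assume that $(u_n)$
converges in $X^p$. Let $\Phi_{n,B}$ be the function (\ref{Phi1}) or
(\ref{Phi2}) associated with $Z(t_n)u_n$. By Proposition \ref{main}, it
converges in $L^p$ for each fixed $B$. The spectral measure of
$Z(t_n)u_n$ is $\mu_n$, so Proposition \ref{rebuild} gives
$$
\|Z(t_n)u_n-\Pi\Phi_{n,B}\|_{X^p}^p
\le CB^{-\varepsilon/2}\int s^p\,d\mu_n
+C\int_{s>\sqrt B}s^p\,d\mu_n\ .
$$
By Corollary \ref{UI}, the right side tends to $0$ as $B\to\infty$,
uniformly in $n$. Hence $Z(t_n)u_n$ converges in $X^p$.

We have shown that $(t,u)\mapsto Z(t)u$ sends every sequence of
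$\R\times C^\infty_+$ which converges in $\R\times X^p$ to a convergent
sequence of $X^p$. By density, it has a unique continuous extension to
$\R\times X^p$. The group law passes to the limit. So does the two-sided
bound, which holds for smooth data by Theorem \ref{norm} and the
invariance of $\mu_u$. The extensions obtained for different values of
$p$ agree, because $X^p$ embeds continuously in $X^1$.

\section{The equation satisfied by rough solutions}\label{rough}

In this section we prove Theorem \ref{equation}. The continuous extension
of $w_A$ and $v_A$, and their bounds, follow from (\ref{stab}) and
(\ref{unit}). Let $u_n\in C^\infty_+$ tend to $u_0$ in $X^p$. By Theorem
\ref{flow}, $Z(t)u_n\to u(t)$ in $X^p$, locally uniformly in $t$.

\subsection{The renormalized equation}
Consider first a smooth solution. For $h\in L^2_+$, the function
$$
|u|^2h-u\overline{Hh}=u\,\overline{(I-\Pi)(u\overline h)}
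$$
belongs to $L^2_+$, hence equals its projection. This gives the pointwise
identity
\begin{equation}\label{Tpoint}
Th=H^2h+|u|^2h-u\overline{Hh}\ ,
\end{equation}
already used in the proof of the Lax pair in \cite{GG1}. By (\ref{Lax}),
$i\dot R=[T,R]$. Hence $i\dot w=Tw-H^2w$ and $i\dot v=Tv$. We insert
(\ref{Tpoint}) and use $Hw=v$, $Hv=A^2(1-w)$, $H^2v=A^2(u-v)$. The result
is
$$
i\dot w=|u|^2w-u\overline v\ ,\qquad
i\dot v=|u|^2v+A^2(u\overline w-v)\ .
$$
The terms containing $|u|^2$ cancel in the derivative of $v\overline w$,
and we obtain (\ref{ren}).

If $p>1$, the approximate solutions converge in $L^p$. The corresponding
functions $w$ and $v$ converge in every $L^q$, $q<\infty$, locally
uniformly in time. Thus every term of (\ref{ren}) passes to the limit in
the sense of distributions. If $p\ge3$, the same is true of (\ref{S}).

\subsection{The explicit formula}
Let $R_A$ and $\tilde R_A$ be the strong limits given by Lemma
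\ref{conv}. They do not depend on the approximating sequence, as one sees
by interlacing two sequences. By (\ref{GS}),
$$
I\ge S^*R_AS\ge\tilde R_A\ge R_A\ge0\ .
$$
Hence $(R_Az^k|z^k)\ge(R_A1|1)\ge1-M/(2A)$ for every $k$, by
(\ref{Jbounds}). It follows that $R_A$ and $\tilde R_A$ tend strongly to
$I$ as $A\to\infty$. The resolvent identity passes to the limit in $n$,
and shows that the kernels of $R_A$ and $\tilde R_A$ do not depend on
$A$. These kernels are therefore trivial. Consequently
$$
L=R_1^{-1}-I\ ,\qquad\tilde L=\tilde R_1^{-1}-I
$$
are nonnegative selfadjoint operators. They are the strong resolvent
limits of $H_{u_n}^2$ and $K_{u_n}^2$, and the corresponding unitary
groups converge strongly \cite[Theorem VIII.21]{RS}.

In Lemma \ref{W}, we have $Wx(z)=((I-z\Sigma)^{-1}x|1)$ for $|z|<1$.
Passing to the limit in (\ref{wvt}), we get
$$
v_A(u(t))(z)=\Big(\big(I-z\,\e^{-itL}\e^{it\tilde L}S^*\big)^{-1}
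\e^{-itL}v_A(u_0)\,\Big|\,1\Big)\ .
$$
It remains to check that $v_A(u)\to u$ in $X^1$ as $A\to\infty$, for
every $u=\Pi f$ with $f\in L^1$. The identity
$v_A=\Pi(f\overline{w_A})$ extends from smooth symbols by continuity.
Moreover $|w_A|\le1$ and $(w_A|1)\to1$, so $w_A\to1$ in measure. We
conclude by dominated convergence.

\section{Optimality}\label{sharp}

For $0<r<1$, let $u_r(z)=(1-rz)^{-1}$. According to
\cite[Section 5]{GG1}, this datum generates the traveling wave
$$
Z(t)u_r(z)=\frac{\e^{-it/(1-r^2)^2}}{1-r\,\e^{-it/(1-r^2)}z}\ .
$$
As $r\to1$, $u_r$ converges to $(1-z)^{-1}$ in the Hardy space of
exponent $p$, for every $p<1$. If $t\ne0$, the value of $Z(t)u_r$ at
$z=0$ has no limit. This completes the proof of Theorem \ref{flow}.

The same example explains the choice of $X^1$. The function $u_r$ is the
projection of the Poisson kernel, which converges weakly to a Dirac mass.
So integrable functions cannot be replaced by measures with their weak
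topology. Also $(|H_{u_r}|1|1)=1$, whereas $\|u_r\|_1\to\infty$. So the
norm of $X^1$ cannot be replaced by that of $L^1_+$ in Theorem
\ref{norm}.

Finally, we recall the obstruction in Sobolev spaces of negative order.
If $u(t,z)$ solves (\ref{S}), so does $u(t,z^n)$. Hence the mean value
$b(t)$ of $Z(t)(1+z^n)$ does not depend on $n\ge1$, and $i\dot b(0)=3$.
The data $1+z^n$ tend to $1$ in $H^s$ for every $s<0$, but
$Z(t)1=\e^{-it}$ differs from $b(t)$ for small $t\ne0$.

\section{Appendix: two elementary facts}

\subsection{A dyadic summation}
Let $A$ run over $\{B,2B,4B,\dots\}$, and let $0\le a_A\le C_0A$. If
$p>q\ge1$, or if $p=q=1$, then
\begin{equation}\label{dyadic}
\Big(\sum_Aa_A\Big)^p\le C\sum_AA^{p-q}a_A^q\ ,
\end{equation}
with $C$ depending only on $p,q,C_0$. This is trivial if $p=q=1$.
Otherwise, denote the sum on the right by $D^p$, and assume
$0<D<\infty$. The terms with $A\le D$ contribute at most $2C_0D$ to
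$\sum_Aa_A$. By H\"older's inequality, the other terms contribute at most
$CD^{p/q}D^{-(p-q)/q}=CD$.

\subsection{Functions of selfadjoint operators}
Let $R,\tilde R$ be bounded selfadjoint operators, let $Y$ be bounded,
and let $G\in C_c^\infty(\R)$. Fourier inversion and Duhamel's formula
give
\begin{equation}\label{duhamel}
G(\tilde R)Y-YG(R)=\frac i{2\pi}\int_\R\hat G(\xi)\int_0^\xi
\e^{i\tau\tilde R}\,(\tilde RY-YR)\,\e^{i(\xi-\tau)R}\,d\tau\,d\xi\ .
\end{equation}
In particular, the trace norm of the left side is at most
$$
\frac1{2\pi}\,\|\tilde RY-YR\|_{\tr}\int_\R|\xi\,\hat G(\xi)|\,d\xi\ .
$$

\end{document}
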